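\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{lemA}{Lemma A}

\def\G{\Gamma}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Qb{\overline{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title{On the denominators of modular forms for character groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noncongruence modular forms with algebraic coefficients have unbounded denominators, by a theorem of Calegari, Dimitrov and Tang. Guo showed that the exponential growth rate of these denominators is $\gg N^{-2-\varepsilon}$ in level $N$, and proposed $N^{-1}$ as the optimal bound. We prove the optimal bound for all character groups of congruence subgroups. Our estimate is explicit and holds separately at every prime where the denominators are unbounded. For the genus 1 groups studied by Kurth and Long we also determine the growth rate up to a logarithmic factor and count the groups by this rate.
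\end{abstract}

\maketitle

\section{Introduction}

Atkin and Swinnerton-Dyer \cite{ASD} discovered that denominators of Fourier coefficients can detect noncongruence subgroups. Throughout this paper, subgroups of $PSL_2(\Z)$ have finite index. Modular forms have even weight, are holomorphic on the upper half plane and meromorphic at the cusps, and have algebraic coefficients at infinity. We write $\G^c$ for the congruence closure of $\G$. The \emph{level} of $\G$ is the least common multiple of its cusp widths. By Wohlfahrt's theorem \cite{Wo}, a congruence subgroup of level $N$ contains $\G(N)$. The group $\G$ satisfies (UBD) if every form for $\G$ which is not a form for $\G^c$ has unbounded denominators. Kurth and Long \cite{KL1} studied this condition for the following groups.

\begin{defn}
A \emph{character group} of $\G^0$ is a normal subgroup $\G$ with $\G^0/\G$ abelian. It has \emph{type II(A)} if it contains all parabolic and elliptic elements of $\G^0$, and \emph{type I} if it omits a parabolic element.
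\end{defn}

Their main theorem concerns a congruence subgroup $\G^0$ of genus 1. Assuming that (UBD) holds for all type II(A) character groups of some prime index, it gives (UBD) for more than $cX^2$ of the roughly $\pi^2X^2/12$ such groups of index below $X$. Further cases were obtained in \cite{KL2}. Calegari, Dimitrov and Tang then proved (UBD) for every group.

\begin{theorem}[{\cite[Theorem 1.0.1 and Remark 6.3.1]{CDT}}]\label{thm:CDT}
A modular form whose coefficients are integers of a number field is modular for a congruence subgroup.
\end{theorem}

It remains to ask which primes occur in the denominators (cf.\ \cite[\S5.8]{Ch}), and how fast their powers grow.

\begin{defn}
Let $f=\sum a_\nu q^\nu$, where $q=e^{2\pi iz}$ and the exponents $\nu$ are rational. Let $d_p(a)$ be the $p$-part of the least positive integer $d$ for which $da$ is an algebraic integer. Put
$$\delta_p(f)=\limsup_{\nu\to\infty}d_p(a_\nu)^{1/\nu},\qquad \delta(f)=\prod_p\delta_p(f).$$
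\end{defn}

Let $N(f)$ be the level of the stabilizer of $f$. By making the proof of Theorem \ref{thm:CDT} quantitative, Guo \cite{Guo} showed that $\log\delta(f)\gg_\varepsilon N(f)^{-2-\varepsilon}$ for noncongruence $f$. The forms $f(nz)$ show that no exponent above $-1$ is possible. Guo proposed $\log\delta(f)\gg N(f)^{-1}$ as an analogue of Lehmer's conjecture. Our main result proves this, prime by prime, for character groups of any type and any genus.

\begin{theorem}\label{thm:main}
Let $\G^0$ be a congruence subgroup of level $N$, and let $f\ne0$ be a modular form for a character group of $\G^0$. Let $\G$ be the stabilizer of $f$ in $\G^0$ and $m$ the exponent of $\G^c/\G$. If $p\nmid m$, the denominators of $f$ are bounded at $p$. If $p\mid m$, then
\begin{equation}\label{eq:main}
\delta_p(f)^N\ \ge\ p^{\max\{1,\ v_p(m)-3v_p(N)\}}.
\end{equation}
\end{theorem}

In particular $\delta(f)\ge m^{1/N}$ when $m$ is prime to $N$. The examples in Section \ref{sec:I} show that $1/N$ cannot be replaced here by anything larger than $2/N$.

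\begin{cor}\label{cor:guo}
Let $f$ be a noncongruence form for a normal subgroup of a congruence subgroup with abelian, or more generally nilpotent, quotient. Then $\log\delta_p(f)\ge(\log p)/N(f)$ for some prime $p$. In particular $\log\delta(f)\ge(\log2)/N(f)$.
\end{cor}

We will see that $\delta_p(f)$ depends only on $\G$, so we may write $\delta_p(\G)$ and $\delta(\G)$. In the setting of \cite{KL1} we can say more.

\begin{theorem}\label{thm:genus1}
Let $\G^0$ be a congruence subgroup of genus 1 with cusp width $\mu$ at infinity. There are constants $C,c>0$ with the following properties. If $\G$ is a type II(A) character group and $\G^0/\G$ has exponent $m$, then
$$m/C\ \le\ \delta(\G)^{1/\mu}\ \le\ C\,m\log(2m).$$
Moreover, as $X\to\infty$,
$$\#\{\text{type II(A) character groups }\G\text{ of }\G^0\ \big|\ \delta(\G)^{1/\mu}\le X\}\sim cX^2 .$$
\end{theorem}

Theorem \ref{thm:CDT} is an input to our proof, and the description of the unbounded primes follows quickly from it. The new part of Theorem \ref{thm:main} is \eqref{eq:main}. We attach a $p$-adic expansion to each character of order $p$ and show that its denominators already appear at a small exponent. This combines the Eichler--Shimura relation with a sieving of exponents in the manner of Atkin and Lehner \cite{AL}. The treatment of translations at $p$ was suggested by Fontaine's rings and Colmez's Kirillov model \cite{Co}, although we use no results from those theories. The argument relies on the group law on characters, and it does not settle Guo's question for arbitrary noncongruence subgroups.

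Section \ref{sec:fields} expresses $\delta_p$ in terms of fields of modular functions. Section \ref{sec:p} introduces the expansions of characters of order $p$. In Section \ref{sec:N} we prove Theorem \ref{thm:main} and its corollary, and in Section \ref{sec:II} we prove Theorem \ref{thm:genus1}. Section \ref{sec:I} gives examples of type I. A lemma on power series is left to the Appendix.

\section{Fields of modular functions on $p$-adic discs}\label{sec:fields}

Let $\Qb(\G)$ be the field of meromorphic modular functions for $\G$ with algebraic coefficients. It is the function field of a model of the modular curve $X_\G$ over $\Qb$, and the coefficients of each of its elements lie in a number field \cite{ASD}. Let $\cK$ be the union of these fields over all congruence subgroups.

Fix a prime $p$. Let $\cO$ be the ring of integers of $\Qb_p$, with $\ord p=1$ and $|p|=1/p$. A \emph{series} will mean a Laurent series in some $q^{1/e}$ with coefficients in a finite extension $L$ of $\Q_p$. Each embedding $\iota:\Qb\to\Qb_p$ turns modular forms into series. We omit $\iota$ from the notation when it is fixed. We use the following objects:
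\begin{itemize}
\item the ring $\cA_r$ of series converging on $0<|q|<r$, where $0<r\le1$;
\item the ring $\cB\subset\cA_1$ of series with bounded coefficients;
\item the group $\cU$ of series $1+\sum_{\nu>0}a_\nu q^\nu$ with all $a_\nu\in\cO$.
\end{itemize}
The ring $\cB$ is the union of the principal ideal domains $\cO_L[[q^{1/e}]][1/pq]$. Its units are the series $cq^\alpha u$ with $c\ne0$ and $u\in\cU$. Both $\cB$ and $\cA_r$ are integrally closed, the latter because the Tate algebra of a closed disc is. Congruence forms have bounded denominators \cite[Theorem 3.52]{Sh}, so $\cK\subset\Frac\cB$.

Define $\delta_p(\G)^{-1}$ as the supremum of those $r\le 1$ for which $\iota\Qb(\G)\subset\Frac\cA_r$ for every $\iota$. Clearly $\delta_p(\G)\ge\delta_p(\G')$ when $\G\subset\G'$.

\begin{lemma}\label{lem:field}
Let $f\neq0$ be a modular form and $\G$ its stabilizer in a congruence subgroup $\G^0$. For $\cA=\cA_r$ or $\cB$, we have $f\in\cA$ if and only if $\Qb(\G)\subset\Frac\cA$. Consequently $\delta_p(f)=\delta_p(\G)$.
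\end{lemma}
\begin{proof}
Multiplying $f$ by a nonzero form of level one, we get a function of weight 0 which generates $\Qb(\G)$ over $\Qb(\G^0)$. Hence $f\in\Frac\cA$ if and only if $\Qb(\G)\subset\Frac\cA$. If $f$ has weight $k$, then $f^{12}/\eta^{24k}$ is integral over $\Qb[j]$, so $f$ is integral over $\cA$. This proves the first claim. The second follows from the Cauchy--Hadamard formula, since $d_p(a)$ is within a factor $p$ of $\max\{1,\max_\iota|\iota a|\}$.
\end{proof}

\begin{lemma}\label{lem:unit}
Suppose that the order of $h\in\cK^\times$ at each point of the upper half plane is divisible by $m$. Then
$$h=cq^\alpha s^m u,\qquad s\in\Frac\cB,\quad u\in\cU,$$
and $u$ is unique modulo $\cU^m$. If $h$ is a power of $q$ times a Laurent series in $q^{1/N}$, we may take $u$ to be a series in $q^{1/N}$.
\end{lemma}
\begin{proof}
Let $h$ have level $M\ge3$. In the coordinate ring of the affine curve $Y(M)$, it generates the $m$th power of a fractional ideal. This ring maps to $\cB$, where finitely generated ideals are principal. This gives the factorization. Uniqueness holds because an element of $\Frac\cB$ whose $m$th power is a unit is itself a unit.

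By Weierstrass preparation we may take for $s$ a rational function of $q^{1/e}$ whose finite zeros and poles lie in the punctured open unit disc. We may assume $N\mid e$. Under the last hypothesis the divisor of $s$ is invariant under the $(e/N)$th roots of unity, so $s$ is a rational function of $q^{1/N}$.
\end{proof}

\begin{cor}\label{cor:tame}
If $\G$ is a character group of a congruence subgroup and $p\nmid[\G^c:\G]$, then $\Qb(\G)\subset\Frac\cB$.
\end{cor}
\begin{proof}
Put $m=[\G^c:\G]$. By Kummer theory, $\Qb(\G)$ is generated over $\Qb(\G^c)$ by $m$th roots of functions as in Lemma \ref{lem:unit}. Since $p\nmid m$, we have $\cU^m=\cU$.
\end{proof}

Let $E(t)=\exp(\sum_{i\ge0}t^{p^i}/p^i)\in1+t+t^2\Z_p[[t]]$ be the Artin--Hasse series. Every series $u=1+\sum_{\nu>0}a_\nu q^\nu$ factors uniquely as $\prod_\nu E(x_\nu q^\nu)$, and $u\in\cU$ if and only if all $x_\nu\in\cO$. For a positive rational $n$ with $v_p(n)=0$, define the \emph{$n$th component} of $u$ by
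$$u^{(n)}=\prod_{\nu\in np^{\Z}}E(x_\nu q^\nu).$$
Then $\log u^{(n)}$ is the part of $\log u$ with exponents in $np^\Z$. So $u\mapsto u^{(n)}$ is a homomorphism, and it commutes with scalings of the variable. For $0\ne c\in\cO$, a root of an element of $\cU$ converges on $|q|<|c|$ exactly when it lies in $\cU$ after the scaling $q\mapsto cq$. We obtain the following.

\begin{lemma}\label{lem:comp}
Let $u\in\cU$ and $0\ne c\in\cO$. Then $u^{1/p^k}$ converges on $|q|<|c|$ if and only if every $(u^{(n)})^{1/p^k}$ does.
\end{lemma}

\section{Character groups of index $p$}\label{sec:p}

Let $\cH\subset\cK^\times/(\cK^\times)^p$ consist of the classes of functions whose order at each point of the upper half plane is divisible by $p$. We write $\cH$ additively, as a vector space over $\F_p$. The $p$th root of such a function is modular for a character group of a congruence subgroup. It is a congruence function exactly when the class is zero.

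For each $\iota$, Lemma \ref{lem:unit} attaches to $h\in\cH$ a class $u_\iota\in\cU/\cU^p$. For $\theta\ge0$ put
$$S_\theta(h)=\bigl\{n\ \big|\ \text{for some }\iota,\ (u_\iota^{(n)})^{1/p}\text{ does not converge on }|q^n|<p^{-\theta}\bigr\}.$$
For fixed $n$ and $\theta$, the classes $h$ with $n\notin S_\theta(h)$ form a subspace. The group $\Gal(\Qb/\Q)$ acts on $\cH$ through Fourier coefficients. For a prime $\ell\ne p$, let $B_\ell$ be the automorphism $h(z)\mapsto h(\ell z)$. Directly from the definition,
\begin{equation}\label{eq:supp}
S_\theta(\sigma h)=S_\theta(h)\quad\text{for }\sigma\in\Gal(\Qb/\Q),\qquad S_\theta(B_\ell h)=\ell\, S_\theta(h).
\end{equation}

\begin{lemma}\label{lem:qexp}
If $S_0(h)$ is empty, then $h=0$ in $\cH$.
\end{lemma}
\begin{proof}
Multiply a representative $h$ by the $p$th power of a polynomial in $j$, so that it is holomorphic on the upper half plane with algebraically integral coefficients. Put $g=h^{1/p}$. At each place above $p$ we have $g\in\Frac\cB$, by Lemma \ref{lem:comp}. At all other finite places the same holds by Corollary \ref{cor:tame}. Since $\cO_L[[q^{1/e}]][1/q]$ is integrally closed, the coefficients of $g$ are algebraic integers. Theorem \ref{thm:CDT} now gives $g\in\cK$.
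\end{proof}

The group $SL_2(\Q)$ acts on $\cK$ and $\cH$ by $\gamma h=h\circ\gamma^{-1}$. By strong approximation this extends to an action of $SL_2$ of the finite adeles, with open stabilizers. In $SL_2(\Q_\ell)$ write
$$U^+(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad U^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad \dia d=\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix}.$$
The element $U^+(y)$ multiplies $q^\nu$ by $\psi_\ell(\nu y)$, where $\psi_\ell$ is a character of $\Q_\ell$ with kernel $\Z_\ell$. If $d=1+xy\neq0$, then
\begin{equation}\label{eq:gauss}
U^-(x)U^+(y)=U^+(y/d)\,\dia{d^{-1}}\,U^-(x/d).
\end{equation}

For $\ell\ne p$ and $j\in\Z$, let $P_{\ell,j}$ be the average over the pro-$\ell$ group $U^+(\ell^{-j}\Z_\ell)$ acting on $\cH$. Averaging $\log u_\iota$ shows that $P_{\ell,j}$ keeps the components with $v_\ell(n)\ge j$ and removes the others. At $p$ there is no average, and the next lemma takes its place.

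\begin{lemma}\label{lem:nabla}
Let $j\in\Z$ and $\kappa\ge1$. Put $\nabla=U^+(p^{-j-1})-1$ and $\theta=\kappa/(p^j(p-1))$. Then $\nabla^\kappa h=0$ if and only if $S_\theta(h)$ is empty.
\end{lemma}
\begin{proof}
Fix $\iota$ and $n$. For large $A$, the component $u_\iota^{(n)}$ is a series in $t=q^{n/p^A}$. It corresponds to a Witt vector $x\in W=W(\cO)$ as in the Appendix. The element $U^+(p^{-j-1})$ multiplies $t$ by a root of unity $\zeta$ of order $p^{A+j+1}$. So the $n$th component of $\nabla^\kappa h$ corresponds to $([\zeta]-1)^\kappa x$.

By Lemma A(2) and \eqref{eq:witt}, this vector lies in $pW$ exactly when $(u_\iota^{(n)})^{1/p}$ converges on $|t|<|\zeta-1|^\kappa$. That disc is $|q^n|<p^{-\theta}$. Hence $S_0(\nabla^\kappa h)=S_\theta(h)$, and Lemma \ref{lem:qexp} applies.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\ell$ be any prime. Suppose that $h\ne0$ is fixed by $U^-(\ell^a\Z_\ell)$ and $U^+(\ell^{-j}\Z_\ell)$. Then $j\le a$, and $h$ is fixed by $\dia d$ for every $d\in\Z_\ell^\times$ with $d\equiv1\bmod\ell^{a-j}$.
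\end{lemma}
\begin{proof}
Suppose $j>a$. By \eqref{eq:gauss}, $h$ is fixed by $\dia{1+\ell^{a-j}}$, and hence by all of $U^+(\Q_\ell)$. If $\ell\ne p$, then $h=P_{\ell,i}h$ for all $i$, so $S_0(h)$ is empty. If $\ell=p$, Lemma \ref{lem:nabla} shows that $S_\theta(h)$ is empty for arbitrarily small $\theta>0$, so again $S_0(h)$ is empty. Both cases contradict Lemma \ref{lem:qexp}. The second claim follows from \eqref{eq:gauss}.
\end{proof}

We need the Eichler--Shimura relation in the following form. Let $D_\ell$ be the adelic matrix which equals $1$ at $\ell$ and $\dia\ell$ at every other prime.

\begin{lemma}\label{lem:ES}
Let $\ell\ne p$, and let $\sigma\in\Gal(\Qb/\Q)$ be a Frobenius element at a place $\lambda$ above $\ell$. If $h\in\cH$ is fixed by $SL_2(\Z_\ell)$, then
\begin{equation}\label{eq:ES}
\ell\,B_\ell^{-1}P_{\ell,1}h+B_\ell D_\ell h=\sigma h+\ell\,\sigma^{-1}D_\ell h .
\end{equation}
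\end{lemma}
\begin{proof}
The group $SL_2(\F_\ell)$ has trivial Schur multiplier, since its Sylow subgroups are cyclic or generalized quaternion. Its abelianization is an $\ell$-group. Therefore $H^2(SL_2(\Z_\ell),\F_p)=H^2(SL_2(\F_\ell),\F_p)=0$. Now $SL_2(\Z_\ell)$ is the Galois group of $\cK$ over the field of functions of level prime to $\ell$. By Kummer theory and the inflation-restriction sequence, our class has a representative $h$ of level $M\ge3$ prime to $\ell$.

Put $h'=D_\ell h$. The multiplicative Hecke transform
$$Th=h'(\ell z)\prod_{i=0}^{\ell-1}h\Bigl(\frac{z+iM}{\ell}\Bigr)$$
has level $M$ \cite[Proposition 3.36]{Sh}, and it represents the left side of \eqref{eq:ES}.

The curve $X(M)$ has good reduction at $\lambda$, with distinct cusps \cite{KM}. The valuation of its special fibre is invariant under $SL_2(\Z)$ and can be read from $q$-expansions. Scale $h$ to be a unit for this valuation. Since the $\ell$th roots of unity are $1$ modulo $\lambda$, the expansions give
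$$Th\equiv(\sigma^{-1}h')^\ell\cdot\sigma h\pmod\lambda .$$
The $p$th root of the quotient of the two sides therefore defines a $\mu_p$-torsor on $Y(M)$ with trivial reduction. As $p\ne\ell$, specialization is an isomorphism on the geometric cohomology group $H^1(Y(M),\mu_p)$ \cite[XIII]{SGA}. So the quotient is a $p$th power.
\end{proof}

\section{Character groups of congruence subgroups of level $N$}\label{sec:N}

Our aim is to find a small element of $S_\theta(h)$. We first use \eqref{eq:ES} to exchange exponents for diagonal matrices.

\begin{lemma}\label{lem:hecke}
Let $\Sigma$ be a finite set of primes containing $p$, and let $h\in\cH$ be fixed by $SL_2(\Z_\ell)$ for all $\ell\notin\Sigma$. Fix $\theta\ge0$. For $d\in\Z_\Sigma^\times=\prod_{\ell\in\Sigma}\Z_\ell^\times$ and a positive integer $n$ prime to $\Sigma$, call $(d,n)$ \emph{void} if $n\notin S_\theta(\dia dh)$.
\begin{enumerate}
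\item If $(1,n)$ is void for all such $n\le X$, then so is $(n,1)$.
\item If $(d,1)$ is void for all $d$, then every pair is void.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell\notin\Sigma$, and apply \eqref{eq:ES} to $\dia dh$. On this class $D_\ell$ acts as $\dia\ell$, with $\ell\in\Z_\Sigma^\times$. By \eqref{eq:supp}, the $n$th components of the four terms correspond to the pairs
\begin{equation}\label{eq:four}
(d,n\ell),\qquad(d\ell,n/\ell),\qquad(d,n),\qquad(d\ell,n).
\end{equation}
If $\ell\nmid n$, the second pair counts as void, because $\dia{d\ell}h$ is fixed by $P_{\ell,0}$. Since $\ell$ is invertible in $\F_p$, if three of these pairs are void then so is the fourth.

For (1), we show that $(d,n)$ is void for all positive integers $d,n$ prime to $\Sigma$ with $dn\le X$. The case $d=1$ is the hypothesis. The others follow by lexicographic induction on $(d,n)$, solving for the last pair in \eqref{eq:four}. For (2), use induction on $n$ and solve for the first pair.
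\end{proof}

When $p$ divides the level, we must reduce the number of diagonal matrices to be checked.

\begin{lemma}\label{lem:interp}
Let $h\ne0$ be fixed by $U^+(p^a\Z_p)$ and $U^-(p^a\Z_p)$. Let $j$ be the largest integer such that $U^+(p^{-j}\Z_p)$ fixes $h$. Put $\nabla=U^+(p^{-j-1})-1$, and let $\kappa$ be the largest integer with $\nabla^\kappa h\ne0$. Then $|j|\le a$ and $1\le\kappa\le p-1$. Moreover:
\begin{enumerate}
\item If $j=a$, then $\kappa=p-1$.
\item Suppose $s=a-j\ge1$. Let $d\in\Z_p^\times$, and let $b_0,\dots,b_\kappa\in d+p^{s-1}\Z_p$ be distinct modulo $p^s$. Then $\nabla^\kappa\dia dh$ is a linear combination of those $\nabla^\kappa\dia{b_i}h$ for which $b_i$ is a unit.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounds follow from Lemma \ref{lem:level} and $\nabla^p=U^+(p^{-j})-1$. Conjugation by $\dia d$, for $d\in\Z_p^\times$, multiplies $\nabla$ by a unit in the completed group ring of $U^+(p^{-j-1}\Z_p)$. So replacing $h$ by $\dia dh$ changes neither $j$ nor $\kappa$, and in (2) we may take $d=1$.

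In case (1) put $s=1$. In both cases let $x=p^{j+s}$ and $y=p^{-j-1}$, and define
$$\phi(i)=\nabla^\kappa U^-(x)U^+(iy)h,\qquad i\in\F_p .$$
Since $U^+(iy)h=\sum_{l\le\kappa}\binom il\nabla^lh$, the function $\phi$ is a polynomial of degree at most $\kappa$.

Put $d_i=1+ip^{s-1}$. If $d_i$ is a unit, then $\nabla^\kappa\dia{d_i^{-1}}h$ is killed by $\nabla$, hence fixed by $U^+(y\Z_p)$. So \eqref{eq:gauss} gives
$$\phi(i)=\nabla^\kappa\dia{d_i^{-1}}h .$$
The only other case is $s=1$ and $i=-1$. Then $g=U^-(x)U^+(-y)$ satisfies $g^{-1}U^+(y)g=U^-(-x)$. Thus $\nabla gh=0$ and $\phi(-1)=0$.

In case (1), every $\dia d$ with $d\in\Z_p^\times$ fixes $h$, by Lemma \ref{lem:level}. So $\phi$ vanishes at $-1$ and is a nonzero constant elsewhere. Such a function has degree $p-1$.

In case (2), $\dia bh$ depends only on $b$ modulo $p^s$. Each unit among the $b_l$ is congruent to some $d_i^{-1}$. At most one $b_l$ is not a unit, and only when $s=1$; we match it with $i=-1$. Lagrange interpolation at these $\kappa+1$ distinct points expresses $\phi(0)$ as required.
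\end{proof}

\begin{prop}\label{prop:key}
Let $h\in\cH$ be nonzero and fixed by $\G(N)$, and put $a=v_p(N)$. There are integers $j,\kappa$ with $|j|\le a$ and $1\le\kappa\le p-1$, and with $\kappa=p-1$ if $j=a$, such that
$$S_\theta(h)\text{ contains some }n\le\theta N,\qquad\text{where }\theta=\frac{\kappa}{p^j(p-1)}.$$
\end{prop}
\begin{proof}
The class $h$ is fixed by the closure of $\G(N)$ in $\prod_\ell SL_2(\Z_\ell)$. We modify it at each prime $\ell\mid N$ with $\ell\ne p$ in turn. Put $a_\ell=v_\ell(N)$. Let $j_\ell$ be the largest integer such that $U^+(\ell^{-j_\ell}\Z_\ell)$ fixes the current class. By Lemma \ref{lem:level}, $j_\ell\le a_\ell$. Apply $B_\ell^{-j_\ell}$. The result is fixed by $U^+(\Z_\ell)$ and $U^-(\ell^{a_\ell-j_\ell}\Z_\ell)$.

If $j_\ell=a_\ell$, it is therefore fixed by $SL_2(\Z_\ell)$, and we do nothing more. If $j_\ell<a_\ell$, we also apply $1-P_{\ell,1}$. The class remains nonzero by the choice of $j_\ell$, and now has components only where $v_\ell(n)=0$. It is fixed by $\dia d$ for $d\equiv1\bmod\ell^{a_\ell-j_\ell}$, by Lemma \ref{lem:level} and because $\dia d$ commutes with $P_{\ell,1}$. These operations preserve all the properties used or obtained at the other primes.

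Put $e=\prod\ell^{j_\ell}$ and $M=N/(p^ae)$. Then $M$ is an integer prime to $p$. Let $\Sigma$ be the set of primes dividing $pM$. We have constructed $h_1\ne0$ such that:
\begin{itemize}
\item $h_1$ is fixed by $SL_2(\Z_\ell)$ for all $\ell\notin\Sigma$;
\item $h_1$ is fixed by $\dia d$ for all $d\in\prod_{\ell\mid M}\Z_\ell^\times$ with $d\equiv1\bmod M$;
\item for every $\theta$, the set $S_\theta(h_1)$ consists of integers prime to $\Sigma$, and $e\,S_\theta(h_1)\subset S_\theta(h)$.
\end{itemize}
Since $-I\in SL_2(\Q)$ acts trivially, $h_1$ is also fixed by $\dia{-1}$, with $-1\in\Z_\Sigma^\times$.

Take $j$, $\nabla$ and $\kappa$ from Lemma \ref{lem:interp} applied to $h_1$, and put $s=a-j$. Let $X=M$ if $s=0$, and $X=\kappa Mp^{s-1}$ if $s\ge1$. In both cases $eX\le\theta N$. So it suffices to show that $S_\theta(h_1)$ has an element at most $X$.

Suppose not. By Lemma \ref{lem:hecke}(1) for $h_1$, the pair $(b,1)$ is void for every integer $b$ prime to $\Sigma$ with $|b|\le X$. We claim that $(d,1)$ is void for every $d\in\Z_\Sigma^\times$.

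If $s=0$, then $\dia dh_1$ depends only on $\pm d$ modulo $M$, by Lemma \ref{lem:level}. There is an integer $b\equiv\pm d\bmod M$ prime to $p$ with $1\le b\le M$, because $p$ cannot divide both $b$ and $M-b$. The claim follows.

If $s\ge1$, the interval $[-X,X]$ contains at least $2\kappa\ge\kappa+1$ consecutive terms of the progression $b\equiv d\bmod Mp^{s-1}$. Choose $\kappa+1$ consecutive terms. They are distinct modulo $p^s$, and at the primes dividing $M$ they act on $h_1$ as $d$ does. By Lemma \ref{lem:interp}(2), $\nabla^\kappa$ kills a class of the form
$$\dia dh_1-\sum_bc_b\dia bh_1,\qquad c_b\in\F_p,$$
where $b$ runs over the chosen terms prime to $p$. By Lemma \ref{lem:nabla}, this class has empty $S_\theta$. The claim follows again.

Lemma \ref{lem:hecke}(2) now shows that $S_\theta(h_1)$ is empty. By Lemma \ref{lem:nabla} this gives $\nabla^\kappa h_1=0$, contrary to the choice of $\kappa$.
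\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p\nmid m$, apply Corollary \ref{cor:tame} and Lemma \ref{lem:field}. Now let $k=v_p(m)\ge1$ and $a=v_p(N)$. Choose a character $\chi$ of $\G^0/\G$ whose restriction to $\G^c$ has order $p^k$. Choose $g\in\Qb(\G)^\times$ on which $\G^0$ acts through $\chi$, and put $h=g^{p^k}\in\cK$. The class of $h$ lies in $\cH$ and is fixed by $\G(N)$. It is nonzero, since otherwise $g^{p^{k-1}}$ would be a congruence function, hence invariant under $\G^c$.

Take $j,\kappa,\theta,n$ from Proposition \ref{prop:key}, and fix an embedding $\iota$ which puts $n$ in $S_\theta(h)$. The function $g$ is a power of $q$ times a Laurent series in $q^{1/N}$. So Lemma \ref{lem:unit} shows that $g$ is $u^{1/p^k}$ times an element of $\Frac\cB$, where $u\in\cU$ is a series in $q^{1/N}$ representing $u_\iota$. Then $u^{(n)}$ is a series in $t=q^{n/p^a}$. Let $x$ be its Witt vector. By \eqref{eq:witt},
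$$[c]x\notin pW,\qquad\text{where }\ord c=\theta/p^a .$$

Suppose that $\Qb(\G)\subset\Frac\cA_r$, where $r=p^{-\rho}$ and $\rho\in\Q$. Then $u^{1/p^k}\in\cA_r$, since $\cA_r$ is integrally closed. By Lemma \ref{lem:comp} and \eqref{eq:witt},
$$[\pi]x\in p^kW,\qquad\text{where }\ord\pi=n\rho/p^a .$$
It follows that $\ord\pi>\ord c$, so $\rho>\theta/n\ge1/N$.

Next, $p^jn\le p^j\theta N\le N$. Lemma A(3) with $J=a+j\le2a$ therefore gives
$$N\rho\ \ge\ p^jn\rho\ =\ p^J\ord\pi\ >\ k-2a-1 .$$
If $a\ge1$, this gives $N\rho>k-3a$. If $a=0$, then $j=0$ and $\theta=1$, and the last part of Lemma A(3) gives $N\rho\ge n\rho>k$. Thus $N\rho>\max\{1,k-3a\}$ in all cases. By Lemma \ref{lem:field}, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:guo}]
Let $\G_f$ be the stabilizer of $f$, let $\Lambda$ be the intersection of its conjugates in $PSL_2(\Z)$, and put $N=N(f)$. Then $\Lambda$ has level $N$. By Wohlfahrt's theorem, $\Lambda\cdot\G(N')\supset\G(N)$ for every $N'$. By hypothesis, the image of some $\G(N')$ in $PSL_2(\Z)/\Lambda$ is nilpotent. Hence so is the image of $\G(N)$.

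The proper subgroup $\G_f\cap\G(N)$ of $\G(N)$ therefore lies in a normal subgroup $\G_1$ of some prime index $p$. This group has level $N$ and does not contain $\G(N)$, so it is noncongruence. Lemma \ref{lem:field} and Theorem \ref{thm:main} give $\delta_p(f)\ge\delta_p(\G_1)\ge p^{1/N}$.
\end{proof}

\section{Type II(A) character groups in genus 1}\label{sec:II}

Let $\G^0$ be as in Theorem \ref{thm:genus1}, and put $w=q^{1/\mu}$. Regard $\mathcal E=X_{\G^0}$ as an elliptic curve with origin at infinity. Choose a number field $K$ such that the functions with coefficients in $K$ define a model of $\mathcal E$ with semistable reduction. A type II(A) character group $\G$ corresponds to an isogeny $\varphi:\mathcal E'=X_\G\to\mathcal E$ with kernel $\G^0/\G$ \cite{KL1}. The use of Galois conjugates below follows an idea of \cite{KL2}.

\begin{lemma}\label{lem:isog}
There is a positive integer $C$, depending only on $\G^0$, with the following property. If $\G^0/\G$ has exponent $m$ and $k=v_p(m)$, then
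$$|C|_p\;p^k\ \le\ \delta_p(\G)^{1/\mu}\ \le\ |C|_p^{-1}\,p^{k+1/(p-1)}.$$
\end{lemma}
\begin{proof}
Choose a Weierstrass equation for $\mathcal E$ over $\cO_K$, with parameter $t=-x/y$. For suitable $C$ we have $t(Cw)\in w\cO_K[[w]]$. The logarithm and exponential of the formal group are inverse isometries of the disc $|t|<p^{-1/(p-1)}$. So $\exp(m^{-1}\log t)$ converges for $|w|<|Cm|_p\,p^{-1/(p-1)}$, with values in that disc. This series is the parameter on the cover $m:\mathcal E\to\mathcal E$, which factors through $\varphi$. The upper bound follows.

For the lower bound, replace $\Qb(\G)$ by the compositum of its conjugates under $\Gal(\Qb/K)$. This changes neither $m$ nor $\delta_p(\G)$, and now $\varphi$ is defined over $K$. By Shafarevich's theorem \cite[IX.6]{Si}, $\mathcal E'$ belongs to one of finitely many $K$-isomorphism classes. Fix an invariant differential $\omega'$ for each class, and let $\omega=(w+\cdots)\,dw/w$ be one on $\mathcal E$.

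Let $\psi\in\Hom_K(\mathcal E,\mathcal E')$ satisfy $\varphi\psi=m$, and write $\psi^*\omega'=\beta\omega$. Since $m$ is the exponent of $\ker\varphi$, no prime divides $\psi$ in $\Hom_K(\mathcal E,\mathcal E')$. So $\beta$ is a primitive vector in one of finitely many finitely generated subgroups of $K$. Hence $\max_\iota|\iota\beta|\ge|C_1|_p$ for all $p$, with a fixed positive integer $C_1$. Moreover $\omega'=(\beta/m)\varphi^*\omega$ has the expansion $(\beta/m)(w+\cdots)\,dw/w$.

Fix $\iota$. Let $L$ be a finite extension of $\Q_p$ containing $\iota K$ and an element $\pi\ne0$ with $|\pi|<\delta_p(\G)^{-1/\mu}$. The Weierstrass coordinates of $\mathcal E'$ converge on $0<|w|\le|\pi|$. They give a point of $\mathcal E'$ over the fraction field of the Tate algebra $L\langle w/\pi\rangle$. The valuation ring $R$ of the Gauss norm has ramification index 1 over $\cO_L$, with separable residue extension. So this point extends to an $R$-point of the N\'eron model \cite[7.2]{BLR}. As $w\,d/dw$ preserves $R$, a N\'eron differential pulls back to $F\,dw/w$ with $F$ of Gauss norm at most 1.

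By semistability, N\'eron differentials do not depend on $L$ \cite[7.4]{BLR}. So $C_2\omega'$ is an integral multiple of one, for a fixed positive integer $C_2$. The coefficient of $w$ now gives $|C_2\,\iota(\beta)\,\pi/m|\le1$. Taking the maximum over $\iota$ and letting $|\pi|$ increase proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus1}]
By Corollary \ref{cor:tame}, $\delta_p(\G)=1$ for $p\nmid m$. By Mertens' estimate, $\prod_{p\mid m}p^{1/(p-1)}\ll\log(2m)$. So the first claim follows from Lemma \ref{lem:isog}.

Type II(A) character groups correspond to finite index subgroups of $H_1(\mathcal E,\Z)\cong\Z^2$. Each $\G$ is the intersection of groups $\G_p$ of $p$-power index, and $\delta_p(\G)=\delta_p(\G_p)$ by Corollary \ref{cor:tame}. Hence
$$Z(s)=\sum_\G\delta(\G)^{-s/\mu}=\prod_pZ_p(s),$$
where $Z_p(s)$ is the sum over groups of $p$-power index. The number of groups with quotient of exponent $p^k$ is $p+2$ for $k=1$, and at most $3p^k$ in general. By Lemma \ref{lem:isog}, each $Z_p$ is holomorphic for $\sigma=\operatorname{Re}s>1$. For $p\nmid C$ and $\sigma>3/2$, the same lemma gives
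$$Z_p(s)=1+p^{1-s}+O\bigl(|s|\,p^{-\sigma}\log p+p^{2-2\sigma}\bigr).$$
Thus $Z(s)/\zeta(s-1)$ is holomorphic for $\sigma>3/2$ and positive at $s=2$. The Wiener--Ikehara theorem gives the second claim.
\end{proof}

\section{Type I character groups of $\G_0(N)$}\label{sec:I}

Let $N$ be even and let $m>1$ be prime to 6. Put
$$f=\Bigl(\frac{\eta(Nz/2)}{\eta(Nz)}\Bigr)^{24/m}=q^{-N/(2m)}\,u^{1/m},\qquad u=\prod_{n\text{ odd}}(1-q^{nN/2})^{24}.$$
The function $f^m$ is a modular unit for $\G_0(N)$ with a simple zero at the cusp $0$. So the stabilizer $\G$ of $f$ in $\G_0(N)$ is a type I character group with cyclic quotient of order $m$.

Let $p\mid m$ and $k=v_p(m)$. As a series in $q^{N/2}$, the function $u-1=-24q^{N/2}+\cdots$ is an isometric automorphism of the $p$-adic open unit disc. The binomial series $(1+t)^{1/m}$ has radius of convergence $p^{-k-1/(p-1)}$. Therefore
$$\delta_p(f)^N=p^{2k+2/(p-1)}.$$
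The same computation shows that $f^i$ has unbounded denominators whenever $m\nmid i$, so $\G^c=\G_0(N)$.

Letting $m$ run through large primes, we see that the exponent in \eqref{eq:main} cannot be improved by a factor greater than 2. Taking $m=5$ instead gives $N(f)\le5N$ and $\log\delta(f)=(5\log5)/(2N)$. Hence the order of magnitude in Corollary \ref{cor:guo} is attained.

\section*{Appendix}

Let $W=W(\cO)$ be the ring of $p$-typical Witt vectors, with Teichm\"uller map $[\,\cdot\,]$ and Verschiebung $V$. The classical Artin--Hasse map
$$x=(x_0,x_1,\dots)\longmapsto E_x(t)=\prod_{i\ge0}E(x_it^{p^i})$$
identifies the additive group of $W$ with the group of elements of $1+t\cO[[t]]$ whose logarithm involves only the powers $t^{p^i}$. It satisfies $E_x(ct)=E_{[c]x}(t)$. Hence, for $0\ne c\in\cO$,
\begin{equation}\label{eq:witt}
E_x(t)^{1/p^k}\text{ converges on }|t|<|c|\quad\Longleftrightarrow\quad[c]x\in p^kW .
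\end{equation}

\begin{lemA}
Let $k\ge1$ and $c,\pi\in\cO$.
\begin{enumerate}
\item We have $[c]\in p^kW$ if and only if $\ord c\ge k+1/(p-1)$.
\item If $\zeta\ne1$ is a root of unity of $p$-power order, then $[\zeta]-1\equiv[\xi]\bmod pW$ for some $\xi$ with $\ord\xi=\ord(\zeta-1)$.
\item Let $J\ge0$ be an integer with $\ord c\ge1/(p^J(p-1))$. If $[c]x\notin pW$ and $[\pi]x\in p^kW$, then $p^J\ord\pi>k-J-1$. If moreover $J=0$ and $\ord c=1$, then $\ord\pi>k$.
\end{enumerate}
\end{lemA}
\begin{proof}
(1) The series $E(t)-1$ is an isometric automorphism of the open unit disc. So $E(t)^{1/p^k}$ has the same radius of convergence as $(1+t)^{1/p^k}$, namely $p^{-k-1/(p-1)}$. Apply \eqref{eq:witt} with $x=1$.

(2) Let $\zeta_1^p=\zeta$, and write $[\zeta_1]-1=[\zeta_1-1]+Vy$. We have $(Vy)^2=pV(y^2)$. Taking $p$th powers in $W/pW$ therefore gives $[\zeta]-1\equiv[(\zeta_1-1)^p]$, and $(\zeta_1-1)^p$ has the required valuation.

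(3) Write $x=\sum_{i\le J}V^i[x_i]+V^{J+1}x'$. Then
$$[c]x=\sum_{i\le J}V^i[c^{p^i}x_i]+V^{J+1}\bigl([c^{p^{J+1}}]x'\bigr).$$
The last term lies in $pW$ by (1). So, again by (1), some $i\le J$ satisfies
\begin{equation}\label{eq:xi}
\ord x_i+p^i\ord c<p/(p-1).
\end{equation}
Thus $\ord x_i<1$ if $i=J$, and $\ord x_i<2$ otherwise. In either case $i+\ord x_i<J+1$.

If $y\in p^kW$, its ghost components $\sum_{l\le i}p^ly_l^{p^{i-l}}$ are divisible by $p^k$. By induction, $p^k$ divides $p^iy_i$ for all $i$. Taking $y=[\pi]x$ gives $p^i\ord\pi\ge k-i-\ord x_i>k-J-1$, which proves the first claim.

Finally, let $J=0$ and $\ord c=1$. Then \eqref{eq:xi} says $\ord x_0<1/(p-1)$. If $\ord\pi\le k$, then $[p^k]x=[p^kx_0]+V([p^{kp}]x')$ lies in $p^kW$. By (1), the second term lies in $p^kW$ and the first does not. This is a contradiction.
\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[AL]{AL} A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

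\bibitem[ASD]{ASD} A.~O.~L. Atkin and H.~P.~F. Swinnerton-Dyer, \emph{Modular forms on noncongruence subgroups}, Proc. Sympos. Pure Math. XIX, Amer. Math. Soc., 1971, 1--25.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CDT]{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2109.09040.

\bibitem[Ch]{Ch} W.~Y. Chen, \emph{Noncongruence modular curves as Hurwitz spaces}, arXiv:2510.12003.

\bibitem[Co]{Co} P.~Colmez, \emph{Repr\'esentations de $GL_2(\mathbf Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010), 281--509.

\bibitem[Guo]{Guo} E.~Guo, \emph{Quantitativity in the unbounded denominators conjecture}, arXiv:2612.00929.

\bibitem[KM]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton Univ. Press, 1985.

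\bibitem[KL1]{KL1} C.~A. Kurth and L.~Long, \emph{On modular forms for some noncongruence subgroups of $SL_2(\Z)$}, J. Number Theory \textbf{128} (2008); arXiv:math/0612100.

\bibitem[KL2]{KL2} C.~A. Kurth and L.~Long, \emph{On modular forms for some noncongruence subgroups of $SL_2(\Z)$ II}, Bull. Lond. Math. Soc. \textbf{41} (2009); arXiv:0809.0020.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sh]{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem[Si]{Si} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, Springer, 1986.

\bibitem[Wo]{Wo} K.~Wohlfahrt, \emph{An extension of F. Klein's level concept}, Illinois J. Math. \textbf{8} (1964), 529--535.

\end{thebibliography}

\end{document}
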